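# Reaching Basins of Attraction with a Noisy Variational Equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** A nonlinear network can be rescued or reprogrammed by a constrained perturbation that places it in the basin of a desired attractor. Scalable methods for finding such perturbations are local and can miss solutions. Here I show that adding noise to the variational equation, link by link, makes the search global. The number of simulations depends on the size of the intervention, the time horizon, the tolerance, and bounds on the dynamics, but not on the number of nodes. For sparse networks steered to a fixed point, the cost is linear in the network size when those quantities are held fixed. The cost is exponential in one dimensionless parameter, and I prove that the exponent is optimal up to a constant factor.

**Suppose that a modest intervention would save a network of a million nodes, but that nothing on the forecast trajectory hints at what it is. It may have to flip several switches at once, and every small perturbation may be useless. How many simulations does it take to find it? One would expect the answer to grow exponentially with the dimension of the phase space. I show that for networks it need not grow at all, because we know where the nonlinearities are: on the nodes and links. A method that guesses at random how they would respond to a finite perturbation guesses well enough with a probability that does not depend on how many there are.**

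## I. INTRODUCTION

Motter [1] identified nonlinearity, high dimensionality, and constraints on the interventions as the combination that makes network control difficult. His central example of progress is the method of compensatory perturbations, developed with Cornelius and Kath [2]. It forecasts the trajectory, uses the variational equation to find a small admissible change that brings the trajectory closer to the target, and repeats. Its estimated cost for a sparse network with $n$ variables is $O(n^{2.5})$. It performs well on benchmarks, but it has no guarantee of success, and a failed search leaves open whether a solution exists.

In this article I provide such a guarantee for a modified method (Theorem 1). All nodes may be candidates for actuation, and no monotonicity, contractivity, or decomposition of the graph is assumed. The guarantee extends to knockouts and to limits on the number of actuated nodes (Theorem 2). I then show that the remaining cost is inherent to the problem (Theorems 3 and 4). All results are analytical, and operations are counted in real arithmetic.

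## II. CONTROL AND THE PROPERTY THAT SETS NETWORKS APART

Consider $\dot x=F(x)$ in $\mathbb R^n$, with continuous Jacobian $J(x)$. An intervention $u$ moves the initial state from $x_0$ to $x_0+u$, and $x(t;u)$ denotes the resulting trajectory. Norms are Euclidean.

For now the admissible interventions form a closed convex set $\mathcal U$ containing $0$. This covers nodes that cannot be touched and variables that can only be reduced. The target is a closed convex set $\mathcal T$, and $\operatorname{dist}(x)$ is the distance from $x$ to it.

**The control problem.** *Given $T,R,\varepsilon>0$, suppose that some unknown $u^*\in\mathcal U$ with $|u^*|\le R$ satisfies $x(T;u^*)\in\mathcal T$. Find $u\in\mathcal U$ with $\operatorname{dist}(x(T;u))\le\varepsilon$.*

To recover the problem of Refs. [1, 2] for a stable fixed point, take $\mathcal T$ to be the ball of radius $\varepsilon$ around it, with $\varepsilon$ so small that the ball of radius $2\varepsilon$ lies in the basin. Every solution is then a compensatory perturbation. Conversely, every compensatory perturbation qualifies as $u^*$ for all large $T$ and $R$.

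I use two properties of the dynamics:

- **(P1) Bounded rates.** There are $L>0$ and $\mu\ge0$ such that $\|J(x)\|\le L$ and $\langle p,J(x)p\rangle\le\mu|p|^2$ for all $x$ and $p$.
- **(P2) Known sites of nonlinearity.** There are known constant matrices $E_a$ such that $J(x)=J_0+\sum_a\theta_a(x)E_a$, where $J_0$ is constant and, for all $p,x,x'$,

$$\sum_a|E_a^\top p|^2\le|p|^2,\qquad |\theta(x)-\theta(x')|\le M|x-x'|. \tag{1}$$

Think of $E_a$ as a link and of $\theta_a$ as the slope of its coupling function. Every sufficiently smooth system has such a representation if $M$ may grow with $n$. The point is that in the usual network models $M$ does not grow.

*(a) Sparse networks.* Suppose that each $F_i$ depends on at most $D$ variables, each variable enters at most $D$ equations, and each $\nabla F_i$ is $c$-Lipschitz. For every dependence take $E_{ij}=e_ie_j^\top/\sqrt D$ and $\theta_{ij}=\sqrt D\,\partial_jF_i$. Summing over equations gives (1) with $M=Dc$.

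*(b) Weighted networks of any density.* Let $F_i=\sum_jA_{ij}\phi_{ij}(x_i,x_j)$, where the row and column sums of $|A_{ij}|$ are at most $D$ and each $\nabla\phi_{ij}$ is $c$-Lipschitz. Assign to each link the two matrices $e_ie_i^\top$ and $e_ie_j^\top$, both multiplied by $(|A_{ij}|/2D)^{1/2}$. With $y=x-x'$, we have $|\theta(x)-\theta(x')|^2\le2Dc^2\sum_{ij}|A_{ij}|(y_i^2+y_j^2)$, so $M=2Dc$. This includes the associative memory network of Refs. [1, 2] with a fixed number of stored patterns.

*(c) Neural networks.* Let $F=J_0x+A\phi(x)$, where $\|A\|\le D$ and $\phi$ acts componentwise with $c$-Lipschitz derivative. Then $E_a=Ae_ae_a^\top/D$ gives $M=Dc$.

Polynomial couplings are covered after being cut off, variable by variable, outside a box that the admissible trajectories do not leave.

The results are expressed in terms of

$$\Gamma=e^{\mu T},\qquad \Lambda=M\int_0^Te^{\mu t}\,dt,\qquad \kappa=\frac{\Gamma\Lambda R^2}{\varepsilon}. \tag{2}$$

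Here $\Gamma$ bounds the amplification of perturbations by the flow, and $\Gamma\Lambda$ bounds the curvature of the flow map. Thus $\kappa$ compares the nonlinear part of the response with the tolerance. I assume $\varepsilon\le\Gamma R$, since otherwise $u=0$ is a solution.

## III. WHY HAS A GUARANTEE BEEN MISSING?

The methods that scale are local. This is true of Ref. [2], of control by successive linearization [3], and of the optimization schemes used to find minimal disturbances [4, 5] or to tune interactions [6]. Adjoint equations make each iteration cheap but do not remove local minima.

Methods with global guarantees pay for them in other ways. Feedback vertex set control [7] requires overriding a set of nodes that meets every feedback loop, which the constraints may forbid. Sparse moment relaxations [8] are economical when the network splits into small subsystems. For sampling methods, the recent explicit bound of Fiedler and Borghi [9] is exponential in the number of control variables. The analysis of Yi et al. [10] assumes a landscape dominated by one locally convex minimum. To my knowledge, no earlier method solves the control problem for the networks (a)–(c) with a number of simulations independent of their size.

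An elementary example shows the obstacle. Throughout, $\psi$ is a fixed smooth nondecreasing function equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For $v\in\mathbb R^n$ and a unit vector $w$, let

$$\dot v=-v,\qquad \dot z=-z+4\psi(z)+4\psi(\langle w,v\rangle). \tag{3}$$

We start at the origin and want to reach the stable state $(0,4)$, whose basin contains the half-space $z\ge3$. We may change only $v$, and by at most $24$. The intervention $24w$ gives $z(\ln8)\ge7/2$, so the problem is solvable.

However, an intervention with $\langle w,u\rangle<2$ fails, and near its trajectory the last term of (3) vanishes identically. For $w$ uniformly distributed on the sphere and any fixed unit vector $e$, the spherical cap bound [11] reads

$$\Pr(\langle w,e\rangle\ge t)\le \exp(-nt^2/2),\qquad 0\le t<1. \tag{4}$$

Consider a method that learns about $F$ only near the trajectories of the admissible interventions it tries. Until it tries one with $\langle w,u\rangle\ge2$, it behaves as it would without the last term of (3). By (4), it succeeds within $j$ trials with probability at most $je^{-n/288}$, averaged over $w$.

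If the method commutes with rotations of $v$, the same bound holds for every $w$. This includes $w=e_1$, for which (3) is a network with a single link. Gradient methods, random restarts, and annealing over admissible interventions therefore need exponentially many simulations on this network whenever their random choices are isotropic. The randomness has to follow the links.

## IV. GLOBAL SOLUTION OF THE NETWORK CONTROL PROBLEM

I describe the method in discrete time so that integration errors are accounted for. Set

$$V=|F(x_0)|+4LR,\qquad N=\lceil 4LT^2\Gamma V/\varepsilon\rceil,\qquad h=T/N,$$

$$\lambda=\exp(h\mu+h^2L^2/2),\qquad \sigma_s^2=\lambda^s\Big/\sum_{r=0}^{N-1}\lambda^r .$$

Let $G=e\Gamma$, $\eta=\varepsilon/(2G^2)$, and $K=\lceil 8G^2R^2/\varepsilon^2\rceil$. Write $\Pi$ for the nearest-point projection. A *run* starts from $u=0$ and makes at most $K$ updates, testing every iterate:

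1. **Forecast.** Compute $X_0=x_0+u$ and $X_{s+1}=X_s+hF(X_s)$. If $|u|\le4R$ and $\operatorname{dist}(X_N)\le3\varepsilon/4$, return $u$.
2. **Propagate backward with noise.** Let $p_N$ be the unit vector along $X_N-\Pi_{\mathcal T}X_N$, or $0$ if $X_N\in\mathcal T$. With fresh independent standard Gaussians $\xi_{s,a}$, compute for $s=N-1,\dots,0$

$$p_s=\Big[I+hJ(X_s)+\sigma_s\sum_a\xi_{s,a}E_a\Big]^{\top}p_{s+1}. \tag{5}$$

3. **Update.** Replace $u$ by $\Pi_{\mathcal U}(u-\eta p_0)$.

Without the last term in (5), this is ordinary adjoint gradient descent. The noise affects only the slopes of the couplings and never the forecast.

Let $\ell$ bound the cost of one time step and of each projection. In examples (a)–(c), $\ell$ is proportional to the number of nodes plus links if the sets are boxes, balls, or half-spaces.

**Theorem 1.** *Assume (P1) and (P2). Any intervention returned by a run is admissible and satisfies $\operatorname{dist}(x(T;u))\le\varepsilon$. If $u^*$ exists, a run returns an intervention with probability at least*

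$$\tfrac14\exp(-42\kappa^2).$$

*Independent runs therefore solve the control problem with probability at least $1-\delta$, for $0<\delta\le1/2$, using*

$$O\big((\Gamma R/\varepsilon)^2\,e^{42\kappa^2}\ln(1/\delta)\big) \tag{6}$$

*forward and backward passes, each costing $O(N\ell)$.*

The idea is as follows. Between the current trajectory and that of $u^*$, each coupling function has a secant slope. With those slopes in place of the tangent ones, the variational equation would be exact. We do not know the secant slopes, but by (1) they differ from the tangent slopes by a vector of bounded length. Shifting a Gaussian by such a vector has a cost in relative entropy that does not depend on the dimension.

The tools are standard: the mean-value representation of nonlinear systems [12], the distance estimate for projected stochastic gradients [13], and Gaussian changes of measure, as used in asymptotic coupling [14] and path-integral control [15]. Randomized backward passes have been used to save memory [16]. What is new here is the use of noise on the slopes to obtain a global guarantee independent of dimension.

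**Lemma 1.** *Any average $\bar J$ of Jacobians satisfies $\|I+h\bar J\|\le\lambda$, and $\lambda^s\le\sqrt e\,e^{\mu sh}$ for $s\le N$. Moreover, $|X_N(u)-x(T;u)|\le\varepsilon/4$ whenever $|u|\le4R$.*

*Proof.* Property (P1) is preserved by averaging, so $\|I+h\bar J\|^2\le1+2h\mu+h^2L^2\le\lambda^2$. In particular, each forecast step is $\lambda$-Lipschitz. Since $\varepsilon\le\Gamma R$, we have $N\ge L^2T^2$, which gives the bound on $\lambda^s$.

The velocity obeys the variational equation, so $|\dot x(t)|\le Ve^{\mu t}$. The error committed in step $s$ is thus at most $\frac12h^2LVe^{\mu(s+1)h}$, and it is later amplified by at most $\lambda^{N-1-s}$. The total is at most $\frac{\sqrt e}{2}Nh^2LV\Gamma\le\varepsilon/4$. ∎

Write $g(u,\xi)=p_0$ and $f(u)=\operatorname{dist}(X_N(u))-\operatorname{dist}(X_N(u^*))$.

**Lemma 2.** *For each $u$ there is a shift $b(u)$, continuous in $u$, such that for standard Gaussian $\xi$*

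$$\mathbb E\langle g(u,\xi+b(u)),u-u^*\rangle\ge f(u),\qquad \mathbb E|g(u,\xi+b(u))|^2\le G^2, \tag{7}$$

$$|b(u)|^2\le c_0+c_1|u-u^*|^2, \tag{8}$$

*with $c_0=0$ and $c_1=e\Lambda^2/4$.*

*Proof.* Write $X_s=X_s(u)$ and $y_s=X_s-X_s(u^*)$, and let $\bar J_s=\int_0^1J(X_s-ty_s)\,dt$. Then, exactly,

$$y_{s+1}=(I+h\bar J_s)y_s,\qquad\text{so}\qquad |y_s|\le\lambda^s|u-u^*|.$$

By (P2), $\bar J_s-J(X_s)=\sum_a\Delta_{s,a}E_a$, where

$$\Delta_s=\int_0^1[\theta(X_s-ty_s)-\theta(X_s)]\,dt,\qquad |\Delta_s|\le M|y_s|/2 .$$

Take $b_{s,a}=h\Delta_{s,a}/\sigma_s$. With $\xi+b$ in place of $\xi$, Eq. (5) becomes

$$p_s=(I+h\bar J_s)^\top p_{s+1}+\sigma_s\sum_a\xi_{s,a}E_a^\top p_{s+1}.$$

The $y_s$ are deterministic and the $\xi_{s,a}$ are independent of $p_{s+1}$. Hence $\mathbb E\langle p_s,y_s\rangle=\mathbb E\langle p_{s+1},y_{s+1}\rangle$, and

$$\mathbb E\langle p_0,u-u^*\rangle=\langle p_N,y_N\rangle\ge f(u).$$

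The inequality holds because $p_N$ is a subgradient of the convex function $\operatorname{dist}$ at $X_N$.

By independence and (1), $\mathbb E|p_s|^2\le(\lambda^2+\sigma_s^2)\,\mathbb E|p_{s+1}|^2$. Since $\lambda\ge1$ and $\sum_s\sigma_s^2=1$, we get $\mathbb E|p_s|^2\le e\lambda^{2N}\le G^2$ for every $s$. Finally,

$$|b|^2=\sum_s\frac{h^2|\Delta_s|^2}{\sigma_s^2}\le\frac{M^2}{4}\Big(h\sum_{s<N}\lambda^s\Big)^2|u-u^*|^2\le\frac e4\Lambda^2|u-u^*|^2,$$

because $h\sum_{s<N}e^{\mu sh}\le\int_0^Te^{\mu t}dt$. ∎

The shift depends on the unknown $u^*$, but it is used only in the analysis.

**Lemma 3.** *Let $f,g,b$ be any measurable functions satisfying (7) and (8) on $\mathcal U$, with any $G>0$ and $c_0,c_1\ge0$. Define $\eta$ and $K$ from $G$ as above. Let $u^{(0)}=0$ and*

$$u^{(k+1)}=\Pi_{\mathcal U}\big(u^{(k)}-\eta\,g(u^{(k)},\xi^{(k)})\big),$$

*where the $\xi^{(k)}$ are independent standard Gaussian vectors. With probability at least $\frac14\exp[-K(c_0+c_1R^2)]$, some $k<K$ has $f(u^{(k)})\le\varepsilon/2$ and $|u^{(k)}|\le3R$.*

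*Proof.* Let $\tau$ be the first $k$ with $f(u^{(k)})\le\varepsilon/2$, or $K$ if there is none before $K$. Let $\mathbb P$ be the actual law of $\xi^{(0)},\dots,\xi^{(K-1)}$. Let $\mathbb Q$ be the law under which, given the past, $\xi^{(k)}$ is Gaussian with identity covariance and mean $b(u^{(k)})\mathbf 1_{k<\tau}$.

Put $d_k=u^{(k)}-u^*$. Projection onto $\mathcal U$ does not increase the distance to $u^*$. On the event $k<\tau$, Eq. (7) therefore gives

$$\mathbb E_{\mathbb Q}\big[|d_{k+1}|^2\,\big|\,\text{past}\big]\le|d_k|^2-\eta\varepsilon+\eta^2G^2=|d_k|^2-\frac{\varepsilon^2}{4G^2}.$$

Thus $Z_k=|d_k|^2+k\varepsilon^2/(4G^2)$, stopped at $\tau$, is a nonnegative $\mathbb Q$-supermartingale with $Z_0\le R^2$. By Markov's inequality, the event $\mathcal S=\{Z_\tau<2R^2\}$ has $\mathbb Q(\mathcal S)\ge1/2$. On $\mathcal S$ we have $\tau<K$ and $|u^{(\tau)}|\le(1+\sqrt2)R$, so the stated conclusion holds.

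It remains to bound $\mathbb P(\mathcal S)$. The supermartingale property also gives $\mathbb E_{\mathbb Q}[|d_k|^2\mathbf 1_{k<\tau}]\le R^2$. By the chain rule for relative entropy,

$$\mathrm{KL}(\mathbb Q\|\mathbb P)=\frac12\,\mathbb E_{\mathbb Q}\sum_{k<\tau}|b(u^{(k)})|^2\le\frac K2(c_0+c_1R^2).$$

The data-processing inequality, applied to the indicator of $\mathcal S$, gives

$$\mathrm{KL}(\mathbb Q\|\mathbb P)\ge\mathbb Q(\mathcal S)\ln\frac1{\mathbb P(\mathcal S)}-\ln2 .$$

Hence $\ln(1/\mathbb P(\mathcal S))\le K(c_0+c_1R^2)+\ln4$. ∎

*Proof of Theorem 1.* The first claim follows from the test in step 1 and Lemma 1. Lemma 1 also gives $\operatorname{dist}(X_N(u^*))\le\varepsilon/4$, so the iterate provided by Lemmas 2 and 3 passes the test. Since $K\le61(\Gamma R/\varepsilon)^2$, the exponent is at most $61(e/4)\kappa^2\le42\kappa^2$. Repeating the run $\lceil4e^{42\kappa^2}\ln(1/\delta)\rceil$ times gives (6). ∎

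How does the total cost scale? Consider sparse networks with $L,\mu,M,T,R,\varepsilon,\delta$ fixed. The count (6) does not involve $n$, and $N$ involves it only through $|F(x_0)|$. Suppose that $\mathcal T$ is a ball of fixed radius $r$ around a fixed point. Integrating backward from $x(T;u^*)$ shows that $|F(x_0)|\le L(R+re^{LT})$ whenever $u^*$ exists. The total cost is then $O(n)$, which is the order of the time needed to read the network. For other targets it is $O(n^{3/2})$ if each variable has bounded initial speed. In particular, the single-link network of Sec. III is controlled with a number of simulations independent of $n$.

Failure is now informative as well. If all runs fail, we can reject the existence of $u^*$ with error probability at most $\delta$. If no bounds on $T$ and $R$ are known, we can try $T=R=1,2,\dots$ with $\delta=1/2$. This finds a compensatory perturbation to a stable fixed point with probability one whenever there is one.

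## V. NONCONVEX CONSTRAINTS AND OTHER INTERVENTIONS

A gene may admit only a full knockout, and we may be able to act on only $q$ nodes without knowing which. Accordingly, let

$$\mathcal K=\{u:\ u_i\in U_i\text{ for all }i,\ \text{and at most }q\text{ entries are nonzero}\},$$

where $1\le q\le n$. Each $U_i\subseteq\mathbb R$ is closed, contains $0$, and has no gap shorter than $\rho$. A knockout corresponds to $U_i=\{0,-x_{0,i}\}$, and intervals correspond to $\rho=\infty$.

**Theorem 2.** *Theorem 1 holds with $\mathcal K$ as the admissible set, for a modified run, with $42\kappa^2$ replaced by*

$$C\big[\kappa^2+(\Gamma R/\varepsilon)^2(q+R^2/\rho^2)\big],$$

*where $C$ is an absolute constant. The returned intervention lies exactly in $\mathcal K$. The term $q$ is absent if the number of actuated nodes is unrestricted.*

*Proof.* Let $\mathcal U$ be the product of the convex hulls of the $U_i$. For $u\in\mathcal U$, put $d=u-u^*$. I construct two penalties, each with a random direction and a shift satisfying (7) and (8). When a penalty vanishes, its direction and shift are zero. Ties are broken by a fixed rule.

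*Gaps.* Let $v_i$ be a point of $U_i$ nearest to $u_i$, and put $r=u-v$ and $f_1=|r|$. Define $g_{1,i}=(1+\xi_i)r_i/|r|$. Shift $\xi_i$ by $-2$ on the set $I=\{i:r_id_i<0\}$.

Because $|d_i|\ge|r_i|$, the shifted direction satisfies

$$\mathbb E\langle g_1,d\rangle=\sum_i|r_i||d_i|/|r|\ge f_1,\qquad \mathbb E|g_1|^2=2.$$

For $i\in I$, the value $u_i$ lies in a gap separating $v_i$ from $u_i^*$, so $|d_i|\ge\rho/2$. The squared length of the shift is therefore $4|I|\le16|d|^2/\rho^2$.

*Number of nodes.* Let $H$ index the $q$ entries of $u$ of largest magnitude. Let $t$ be $u$ with those entries set to zero, and put $f_2=|t|$. Define $g_{2,i}=\xi_i/\sqrt q$ on $H$ and $g_{2,i}=(1+\xi_i)t_i/|t|$ elsewhere.

Choose a set $S$ of $q$ indices containing the support of $u^*$. Shift $\xi$ by $-1$ on $S\setminus H$. On $H\setminus S$, shift it by $\sqrt q$ times the unit vector along $u_{H\setminus S}$, or by zero if that vector vanishes. The squared length of the shift is at most $2q$, and $\mathbb E|g_2|^2\le4$ after shifting. The sets $H\setminus S$ and $S\setminus H$ have equal size, so $|u_{H\setminus S}|\ge|t_S|$. Hence

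$$\mathbb E\langle g_2,d\rangle=\frac{|t_{S^c}|^2}{|t|}+|u_{H\setminus S}|\ge\frac{|t_{S^c}|^2+|t_S|^2}{|t|}=f_2 .$$

*Combination.* Apply Lemma 3 to $f+\sqrt e\,\Gamma(f_1+f_2)$ and $g+\sqrt e\,\Gamma(g_1+g_2)$, with independent noises in the three terms. By Minkowski's inequality we can take $G=9\Gamma$. The other constants are $c_0=2q$ and $c_1=e\Lambda^2/4+16/\rho^2$, which give the stated exponent.

In step 1, test the rounded point $\hat u\in\mathcal K$ that equals $v$ on $H$ and zero elsewhere. We have $|u-\hat u|\le f_1+f_2$, so the iterate provided by Lemma 3 satisfies

$$\operatorname{dist}(X_N(u))+\sqrt e\,\Gamma|u-\hat u|\le3\varepsilon/4 .$$

This gives $|u-\hat u|\le R$ and hence $|\hat u|\le4R$. Since $X_N$ is $\sqrt e\,\Gamma$-Lipschitz, $\hat u$ passes the test. If the number of nodes is unrestricted, omit $f_2$ and $g_2$ and take $\hat u=v$. ∎

Reference [1] also calls for interventions that are extended in time and for states that are only partially known. Both are covered at the level of the discretized model

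$$X_0=x_0(\omega),\qquad X_{s+1}=X_s+hF_\omega(X_s)+hBu(s)+\zeta_s(\omega).$$

Here $\|B\|\le1$, $N\ge L^2T^2$, and $\omega$ represents noise and uncertainty. Each $F_\omega$ satisfies (P1) and (P2) with common constants and matrices. Give the controls the norm $|u|^2=Th\sum_s|u(s)|^2$, draw a fresh $\omega$ at each iteration, and use the direction $g(s)=B^\top p_{s+1}/T$.

In the proof of Lemma 2 we now have $y_0=0$ and $y_{s+1}=(I+h\bar J_s)y_s+hB[u(s)-u^*(s)]$. The bound $|y_s|\le\lambda^s|u-u^*|$ follows from the Cauchy–Schwarz inequality. Summing the increments of $\mathbb E\langle p_s,y_s\rangle$ gives $\mathbb E\langle g,u-u^*\rangle=\langle p_N,y_N\rangle$ for each $\omega$, and $\mathbb E|g|^2\le G^2$ as before. Lemma 3 is unchanged if the shift may depend on $\omega$ and $\omega$ has the same law under $\mathbb P$ and $\mathbb Q$.

Consequently, for any admissible $u^*$ with $|u^*|\le R$ and finite expected distance to the target, some iterate has an expected distance at most $\varepsilon/2$ larger. This holds with the same probability as in Theorem 1.

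## VI. CAN THE COST BE REDUCED FURTHER?

The method uses only the matrices $E_a$ and values of $F$ and its Jacobian. No method with this kind of access can improve the order of the exponent. The proof uses a hidden bump, in the tradition of Nemirovski and Yudin [17].

**Theorem 3.** *For every $n\ge2$, $T\ge2$, and $0<\beta\le T^{-1/2}$, there is a family of solvable control problems that differ only in $F$ and satisfy*

$$\kappa^2=\Theta(n),\qquad \Gamma=\Theta(e^T),\qquad \varepsilon/(\Gamma R)=\Theta(\beta),$$

*with absolute implied constants. Any randomized algorithm that evaluates $F$ and its derivatives at $j$ points of its choice succeeds with probability at most $(j+1)e^{-n/4}$ on some member of the family. Thus $\exp(\Omega(\kappa^2))$ evaluations are necessary.*

*Proof.* For a unit vector $w\in\mathbb R^n$, let $\phi_w(v)=\psi(4-|v-2w|^2)$ and

$$\dot v=v,\qquad \dot z=\beta\phi_w(v).$$

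Start at the origin, allow arbitrary changes of $v$ only, and set $\mathcal T=\{z\ge\beta\}$, $\varepsilon=\beta/2$, and $R=3e^{-T}$. Under the intervention $Rw$, we have $\phi_w=1$ for a time $\ln3>1$, so the target is reached.

The gradient and Hessian of $\phi_w$ are bounded in norm by an absolute constant $c$. The matrices $E_i=e_ze_i^\top/\sqrt n$ do not depend on $w$ and give (P2) with $M=c\beta\sqrt n$. Also,

$$\langle p,Jp\rangle\le|p_v|^2+c\beta|p_v||p_z|\le(1+c^2\beta^2/4)|p|^2 .$$

So (P1) holds with $L=1+c$ and $\mu=1+c^2\beta^2/4$. Since $\beta^2T\le1$, we have $\Gamma=\Theta(e^T)$ and $\Lambda=\Theta(\beta\sqrt n\,e^T)$, and the stated orders follow.

The support of $\phi_w$ lies within angle $\pi/4$ of $w$. Since $v$ moves along a ray, so does every successful intervention. Fix the algorithm's random choices and run it with $\phi_w$ replaced by zero. This determines $j$ query points and one output. The algorithm can succeed for $w$ only if one of these has a nonzero $v$-component within angle $\pi/4$ of $w$. By (4), that happens for a fraction at most $(j+1)e^{-n/4}$ of the vectors $w$. Averaging over the random choices completes the proof. ∎

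Could a method do much better by reading the equations? Only if satisfiability is far easier than is known.

**Theorem 4.** *Let $0<\alpha<1$. Suppose that a randomized algorithm solves the control problem, with probability at least $2/3$, in time $\exp(\kappa^{2-\alpha})\,n^{O(1)}$ for explicitly given networks with $O(n)$ links. Then 3-SAT with $m_0$ clauses can be decided in randomized time $\exp(O(m_0^{1-\alpha/3}))$. This holds even if $L,\mu,M,T$ are fixed and the algorithm need only reach the basin of a given stable fixed point.*

The proof is in the Appendix. The conclusion would contradict the randomized form of the satisfiability hypothesis [18, 19]. The stronger exponential time hypothesis, recently reported to be false (see Ref. [19]), is not used.

## VII. OUTLOOK ON FUTURE RESEARCH

Up to polynomial factors, the worst-case number of evaluations needed to control a network is $\exp(\Theta(\kappa^2))$. The difficulty is set by how much nonlinear response the intervention can excite, rather than by the number of nodes.

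This also marks the limits of the result. The linear cost refers to interventions of bounded Euclidean size, although they may be spread over any number of nodes. If $R$ and $\varepsilon$ both grow as $\sqrt n$, then $\kappa^2$ grows as $n$, and the Appendix shows that the problem is NP-hard. Moreover, $\kappa$ grows exponentially with the horizon when $\mu>0$, and the constant $42$ has not been optimized. The bound can therefore be very large in a given application, and I make no claim about practical running times.

The lower bounds use contrived systems, and real networks rarely expand at the maximal rate for long. It would be useful to replace $\Gamma$ by the amplification along typical trajectories. It would also be useful to test Eq. (5) on the power-grid and signaling models of Ref. [2], since it adds only one term to a standard adjoint calculation.

**Appendix: Proof of Theorem 4**

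I use the nearly linear PCP theorem [20, 21], combined with the reduction to bounded occurrences [22]. There are constants $\gamma\in(0,1)$ and $D$, and a polynomial-time map, with the following properties. A 3-SAT formula with $m_0$ clauses is sent to one with $m\le m_0(\ln m_0)^{O(1)}$ clauses in which each variable occurs at most $D$ times. Satisfiable formulas remain satisfiable. For unsatisfiable ones, every assignment violates at least $\gamma m$ clauses of the new formula.

Introduce a node $v_i$ for each variable, a node $y_c$ for each clause, and one further node $z$. Let

$$S_c(v)=1-\prod\big[1-\psi(\pm v_i)\big],$$

where the product runs over the literals of clause $c$, with a minus sign for negated ones. Put $\bar y=m^{-1}\sum_cy_c$ and $\chi(y)=\psi(2+2(y-1+\gamma)/\gamma)$. Then $\chi=0$ for $y\le1-\gamma$ and $\chi=1$ for $y\ge1-\gamma/2$. The dynamics are

$$\dot v_i=-v_i,\qquad \dot y_c=-y_c+S_c(v),\qquad \dot z=-z+4\sqrt m\,\big[\psi(z/\sqrt m)+\chi(\bar y)\big].$$

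The network starts at the origin, and only $v$ can be changed. The desired state is the stable fixed point $(0,0,4\sqrt m)$. The half-space $z\ge3\sqrt m$ is forward invariant, and it lies in the basin because $v$ and then $y$ decay to zero. Take

$$\mathcal T=\{z\ge\tfrac72\sqrt m\},\qquad \varepsilon=\tfrac12\sqrt m,\qquad T=\ln(16/\gamma),\qquad R=3e^T\sqrt{3m}.$$

Apart from the term with $\chi$, the network is of type (a). That term has Jacobian $4\chi'(\bar y)E$, where $E=m^{-1/2}e_z\sum_ce_c^\top$ has norm one. Adding $E$ to the matrices of example (a) and dividing all of them by $\sqrt2$ gives (P2). The constants $L,\mu,M$ are independent of $m$, so $\kappa^2=\Theta(m)$.

Suppose that the formula is satisfiable, and set $u_i=\pm3e^T$ according to a satisfying assignment. Then $|u|\le R$, and $y_c=1-e^{-t}$ for every clause up to time $T$. Hence $\chi(\bar y)=1$ during the final interval of length $\ln8$, and $z(T)\ge\frac72\sqrt m$. The control problem thus has a solution $u^*$.

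Conversely, suppose that the signs of $u$, with zero read as positive, violate at least $\gamma m$ clauses. The signs of $v$ never change, so $y_c\equiv0$ for those clauses, while $y_c\le1$ for the others. Then $\bar y\le1-\gamma$ and $z\equiv0$, and the basin is not reached.

We can therefore decide satisfiability by running the algorithm for its allotted time and checking whether the signs of its output violate fewer than $\gamma m$ clauses. This takes time $\exp(O(m^{1-\alpha/2}))\le\exp(O(m_0^{1-\alpha/3}))$. ∎

**References**

[1] A. E. Motter, Networkcontrology, Chaos **25**, 097621 (2015).

[2] S. P. Cornelius, W. L. Kath, and A. E. Motter, Realistic control of network dynamics, Nat. Commun. **4**, 1942 (2013).

[3] I. Klickstein, A. Shirin, and F. Sorrentino, Locally optimal control of complex networks, Phys. Rev. Lett. **119**, 268301 (2017).

[4] R. R. Kerswell, Nonlinear nonmodal stability theory, Annu. Rev. Fluid Mech. **50**, 319 (2018).

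[5] L. Halekotte and U. Feudel, Minimal fatal shocks in multistable complex networks, Sci. Rep. **10**, 11783 (2020).

[6] M. Tyloo, Steering the dynamics by controlling the temporal interaction network, arXiv:2607.04998 (2026).

[7] B. Fiedler, A. Mochizuki, G. Kurosawa, and D. Saito, Dynamics and control at feedback vertex sets. I, J. Dyn. Differ. Equ. **25**, 563 (2013).

[8] C. Schlosser and M. Korda, Sparse decompositions of nonlinear dynamical systems and applications to moment-sum-of-squares relaxations, arXiv:2012.05572 (2020).

[9] C. Fiedler and G. Borghi, Semi-global convergence and finite-sample error bounds for model predictive path integral control, arXiv:2611.26406 (2026).

[10] Z. Yi, C. Pan, G. Shi, and G. Qu, Global convergence of sampling-based nonconvex optimization through diffusion-style smoothing, arXiv:2605.16520 (2026).

[11] K. Ball, An elementary introduction to modern convex geometry, in *Flavors of Geometry* (Cambridge University Press, 1997), Lemma 2.2.

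[12] S. Boyd, L. El Ghaoui, E. Feron, and V. Balakrishnan, *Linear Matrix Inequalities in System and Control Theory* (SIAM, 1994).

[13] A. Nemirovski, A. Juditsky, G. Lan, and A. Shapiro, Robust stochastic approximation approach to stochastic programming, SIAM J. Optim. **19**, 1574 (2009).

[14] M. Hairer, Exponential mixing properties of stochastic PDEs through asymptotic coupling, Probab. Theory Relat. Fields **124**, 345 (2002).

[15] H. J. Kappen, Path integrals and symmetry breaking for optimal control theory, J. Stat. Mech., P11011 (2005).

[16] D. Oktay, N. McGreivy, J. Aduol, A. Beatson, and R. P. Adams, Randomized automatic differentiation, in *Proc. ICLR* (2021).

[17] A. S. Nemirovski and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization* (Wiley, 1983).

[18] R. E. Stearns and H. B. Hunt III, Power indices and easier hard problems, Math. Syst. Theory **23**, 209 (1990).

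[19] MIT Hardness Group, J. Brunner, E. D. Demaine, et al., ETH is dead, long live SH, arXiv:2611.02650 (2026).

[20] E. Ben-Sasson and M. Sudan, Short PCPs with polylog query complexity, SIAM J. Comput. **38**, 551 (2008).

[21] I. Dinur, The PCP theorem by gap amplification, J. ACM **54**, 12 (2007).

[22] C. H. Papadimitriou and M. Yannakakis, Optimization, approximation, and complexity classes, J. Comput. Syst. Sci. **43**, 425 (1991).
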